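\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\large\bf A short proof of Pukhlikov's theorem\\
on automorphisms of affine complements
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}
{\small Let $S\subset\PP^M$, $M\geqslant 3$, be an irreducible
hypersurface of degree $m\geqslant M+1$ with an ordinary point of
multiplicity $m-1$. Pukhlikov proved that if $S$ has no other
singularities, then the automorphisms of $\PP^M\setminus S$ are
linear and form a finite group, trivial for a general $S$. We
deduce this from the poles of one function and one differential
form, without blowing anything up. The argument allows $S$ to have
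other singular points.

Bibliography: 9 titles.}
\end{quote}\vspace{0.7cm}

{\bf 1. Statement of the results.} Fix integers $M\geqslant 3$ and
$m\geqslant M+1$, and write $\PP=\PP^M$; the ground field is $\CC$.
A hypersurface $S\subset\PP$ of degree $m$ with multiplicity $m-1$
at $o=(1:0:\dots:0)$ has an equation
$$
F=x_0\,q_{m-1}(x_1,\dots,x_M)+q_m(x_1,\dots,x_M)=0,
$$
where $q_i$ is a form of degree $i$. Throughout the paper we assume
that $F$ is irreducible and that the projectivised tangent cone
$$
\Delta=\{q_{m-1}=0\}\subset\PP^{M-1}
$$
is a non-singular hypersurface of degree $m-1$. Since
$M\geqslant 3$, the hypersurface $\Delta$ is irreducible.
\vspace{0.1cm}

{\bf Theorem 1.} {\it The group $\Aut(\PP\setminus S)$ coincides
with the stabilizer $\Aut(\PP)_S$ of $S$ in $\Aut\PP$. It is
finite, and it is trivial for a Zariski general pair
$(q_{m-1},q_m)$.}\vspace{0.1cm}

Projection from $o$ shows that $S$ is rational. So the first claim
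is the case $S'=S$ of the next statement.\vspace{0.1cm}

{\bf Theorem 2.} {\it Let $S'\subset\PP$ be an irreducible rational
hypersurface. Then any isomorphism
$\chi\colon\PP\setminus S\to\PP\setminus S'$ extends to an
automorphism of $\PP$, which maps $S$ onto $S'$.}\vspace{0.1cm}

These statements contain Theorems 1 and 2 of Pukhlikov \cite{P18}.
There $o$ is required to be the only singular point of $S$, which
forces $F$ to be irreducible, and $S'$ is a second hypersurface of
the same type.

Sec. 2 describes earlier work. Theorem 2 is proved in Secs. 3 and
4, and Theorem 1 in Sec. 5. The final Sec. 6 is a supplement, not
needed for either theorem: it removes the assumption that $S'$ is
rational.\vspace{0.3cm}

{\bf 2. Affine complements and logarithmic forms.} If the
complement to an irreducible hypersurface has a non-linear
automorphism, then the hypersurface is birationally ruled
\cite[Proposition 1]{P18}. This settles many cases, but gives no
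information about rational hypersurfaces. Further results in both
directions are due to Cheltsov, Dubouloz and Park \cite{CDP} and to
Blanc, Poloni and Van Santen \cite{BPS}. In particular, the
complements to a nodal plane cubic and to a nodal cubic surface
have non-linear automorphisms (see \cite{BPS}). So neither
$M\geqslant 3$ nor $m\geqslant M+1$ can be dropped.

The only earlier proof of Pukhlikov's theorem known to us is the
original one. It resolves the Cremona transformation defined by
$\chi$ and derives relations of Noether--Fano type. It then
realizes $S'$ by a tower of blow ups, rewrites the relations using
the numbers of paths in the graph of that tower, and excludes the
possible towers case by case. One omitted case is supplied in
\cite[Remark 1.1]{P25}, a paper that applies the same method to
another family of hypersurfaces. None of these steps is needed
below. We do keep two ideas of \cite{P18}: a rational variety
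cannot dominate $\Delta$, and $\Aut(\PP)_S$ acts faithfully on
$\Delta$.

The study of open varieties through forms with logarithmic poles
goes back to Iitaka \cite{I}. Proposition 2 below is an instance,
proved directly, of the standard fact that the log canonical
centres of a normal crossing pair are its strata (compare
\cite[Section 2.3]{KM}). For $m=M+1$ our form is the volume form of
the Calabi--Yau pair $(\PP,S)$. Araujo, Corti and Massarenti
\cite{ACM} use such forms to study Cremona transformations, and for
quartic surfaces the product model behind formula (\ref{omega})
appears in the work of Ducat \cite{D}.\vspace{0.3cm}

{\bf 3. Start of the proof: a function and a form.} In this section
$S'$ is any irreducible hypersurface. Denote the copy of $\PP$
containing it by $\PP'$, and use $\chi$ to identify
$$
U=\PP\setminus S=\PP'\setminus S'.
$$
Let $K=\CC(U)$, and let $v=\ord_{S'}$ be the valuation of $K$ given
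by $S'\subset\PP'$. Our aim is to show that $v=\ord_S$.
\vspace{0.1cm}

{\bf Proposition 1.} (i) {\it Every non-constant regular function
on $U$, and every non-zero regular $M$-form on $U$, has a pole
along $S'$.}

(ii) {\it For $h_1,\dots,h_M\in K^*$ the form
$\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_M}{h_M}$ has at most a
simple pole along $S'$.}\vspace{0.1cm}

{\bf Proof.} (i) Otherwise it would be regular on the whole of
$\PP'$, which carries no such functions or forms.

(ii) Write $h_i=t^{a_i}\varepsilon_i$ with $v(t)=1$ and
$v(\varepsilon_i)=0$. Then
$dh_i/h_i=a_i\,dt/t+d\varepsilon_i/\varepsilon_i$, where the last
term has no pole along $S'$, and $dt\wedge dt=0$. Q.E.D.
\vspace{0.1cm}

Renumber $x_1,\dots,x_M$ so that $v(x_1/x_0)\leqslant v(x_i/x_0)$
for all $i\geqslant 1$. The affine coordinates $z=x_0/x_1$ and
$y_i=x_i/x_1$, $i=2,\dots,M$, then satisfy $v(y_i)\geqslant 0$. Put
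$$
q=q_{m-1}(1,y_*),\qquad w=\frac{F}{x_1^m}=zq+q_m(1,y_*).
$$
Thus $K=L(w)$, where $L=\CC(y_2,\dots,y_M)$. The proof rests on the
form
\begin{equation}\label{omega}
\omega=\frac{dz\wedge dy_2\wedge\dots\wedge dy_M}{w}
=\frac{dw}{w}\wedge\frac{dy_2\wedge\dots\wedge dy_M}{q}.
\end{equation}
Let $H=\{x_1=0\}\subset\PP$. The form
$dz\wedge dy_2\wedge\dots\wedge dy_M$ has divisor $-(M+1)H$, so on
$\PP$ we have
$$
\dv(1/w)=mH-S,\qquad \dv(\omega)=(m-M-1)H-S.
$$
Since $m\geqslant M+1$, both $1/w$ and $\omega$ are regular on $U$.
By Proposition 1(i),
\begin{equation}\label{poles}
v(w)>0\quad\mbox{and}\quad\omega\mbox{ has a pole along }S'.
\end{equation}
\vspace{0.1cm}

{\bf 4. The image of the hypersurface $S'$.} The functions
$y_2,\dots,y_M$ restrict to a rational map
$S'\dashrightarrow\Aff^{M-1}$. Let $Z$ be the closure of its image.
It is irreducible, and for a polynomial $N\in\CC[y_*]$ we have
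\begin{equation}\label{centre}
v(N)>0\ \mbox{ if } N|_Z\equiv 0,\qquad v(N)=0\ \mbox{ otherwise.}
\end{equation}
Let $\Delta_0=\{q=0\}\subset\Aff^{M-1}$ be the affine part of
$\Delta$.\vspace{0.1cm}

{\bf Proposition 2.} {\it Either $Z=\Aff^{M-1}$ or $Z=\Delta_0$.}
\vspace{0.1cm}

{\bf Proof.} Suppose that neither holds, and let $p$ be a general
point of $Z$. Choose local parameters
$u_1,\dots,u_{M-1}\in\CC[y_*]$ on $\Aff^{M-1}$ at $p$ with
$u_1|_Z\equiv 0$. If $Z\not\subset\Delta_0$, then $q(p)\neq 0$. If
$Z\subset\Delta_0$, then $Z$ is a proper subvariety of the
non-singular hypersurface $\Delta_0$, so the parameters can be
chosen with $u_2=q$ as well. In both cases $u_2\cdots u_{M-1}/q$ is
regular at $p$. Since $du_1\wedge\dots\wedge du_{M-1}$ generates
the forms of top degree at $p$, formula (\ref{omega}) becomes
$$
\omega=u_1h\cdot\frac{dw}{w}\wedge\frac{du_1}{u_1}\wedge\dots\wedge
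\frac{du_{M-1}}{u_{M-1}}
$$
with $h\in L$ regular at $p$. By (\ref{centre}),
$v(h)\geqslant 0$ and $v(u_1)\geqslant 1$. By Proposition 1(ii),
$\omega$ has no pole along $S'$, contrary to (\ref{poles}). Q.E.D.
\vspace{0.1cm}

{\bf Proof of Theorem 2.} Since $\deg\Delta\geqslant M$, adjunction
gives a non-zero regular form of degree $M-2\geqslant 1$ on
$\Delta$. Its pull-back under a dominant map
$\PP^{M-1}\dashrightarrow\Delta$ would be a non-zero regular form
on $\PP^{M-1}$, which is impossible. So the rational variety $S'$
does not dominate $\Delta$, and $Z=\Aff^{M-1}$.

By (\ref{centre}) and (\ref{poles}), the valuation $v$ is trivial
on $L$ and positive on $w$. The same holds for $\ord_S$, because
$F$ divides no non-zero polynomial in $x_1,\dots,x_M$. The only
normalized discrete valuation of $L(w)$ with these two properties
is the order of vanishing at $w=0$. Hence $v=\ord_S$.

Thus $\chi\colon\PP\dashrightarrow\PP'$ is an isomorphism in
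codimension one. It induces an isomorphism of the divisor class
groups preserving effective classes, so hyperplanes correspond to
hyperplanes and $\chi$ is linear. Q.E.D.\vspace{0.3cm}

{\bf 5. The stabilizer of the hypersurface $S$.} To finish the
proof of Theorem 1 we have to show that $\Aut(\PP)_S$ is finite,
and trivial in general.

The group $\Gamma\subset\Aut\PP^{M-1}$ of projective automorphisms
of $\Delta$ is finite. We recall the classical argument (compare
\cite{MM}). The stabilizer of $q_{m-1}$ in ${\rm GL}_M$ maps onto
$\Gamma$, and its Lie algebra consists of the relations
$\sum\ell_i\,\partial q_{m-1}/\partial x_i=0$ with linear forms
$\ell_i$. As $\Delta$ is non-singular, the derivatives form a
regular sequence. They have degree $m-2\geqslant 2$, so all
$\ell_i$ vanish.

The cone $\{\partial F/\partial x_0=0\}$ is non-singular outside
$o$, so the other points of $S$ have multiplicity at most $2<m-1$.
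An element of $\Aut(\PP)_S$ therefore fixes $o$ and has the form
$(x_0,x)\mapsto(ax_0+\ell(x),Ax)$, where $x=(x_1,\dots,x_M)$. It
multiplies $F$ by a constant $c\neq 0$, which means that
\begin{equation}\label{stab}
a\,q_{m-1}(Ax)=c\,q_{m-1}(x),\qquad
q_m(Ax)+\ell(x)\,q_{m-1}(Ax)=c\,q_m(x).
\end{equation}
So the class of $A$ lies in $\Gamma$ and preserves the set
$\Delta\cap\{q_m=0\}$. If this class is trivial, we may take $A$ to
be the identity. Then (\ref{stab}) reads $a=c$ and
$\ell q_{m-1}=(c-1)q_m$. Since $F$ is irreducible, $a=c=1$ and
$\ell=0$. Hence $\Aut(\PP)_S$ embeds in $\Gamma$ and is finite.

Now fix $q_{m-1}$. The irreducible hypersurface $\Delta$ lies in no
hyperplane, so each $\gamma\in\Gamma\setminus\{1\}$ moves some
point $p\in\Delta$. Some form of degree $m$ vanishes at $p$ but not
at $\gamma(p)$. Thus $\gamma$ acts non-trivially on the projective
space of divisors cut out on $\Delta$ by forms of degree $m$. A
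general such divisor is then fixed by none of these finitely many
$\gamma$, and (\ref{stab}) shows that $\Aut(\PP)_S$ is trivial for
a general $q_m$.

Finally, by Chevalley's theorem the pairs $(q_{m-1},q_m)$ with
non-trivial stabilizer form a constructible set. We have just seen
that it contains no non-empty open set, so it is not dense. Theorem
1 is proved.\vspace{0.1cm}

{\bf Remark 1.} In \cite{P18} generic triviality is obtained by
applying \cite{MM} to $\Delta$. Varying $q_m$ also covers the case
$(M,m)=(3,4)$, where $\Delta$ is a plane cubic and $\Gamma$ is
never trivial.\vspace{0.3cm}

{\bf 6. Supplement: an arbitrary hypersurface $S'$.} For the
hypersurfaces $S$ of \cite{P18}, the following strengthening is
stated in \cite[Remark 1.1]{P25}. It can be obtained from the same
form $\omega$.\vspace{0.1cm}

{\bf Theorem 3.} {\it The conclusion of Theorem 2 holds for every
irreducible hypersurface $S'$ of degree $m$.}\vspace{0.1cm}

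{\bf Proof.} Rationality served only to exclude the case
$Z=\Delta_0$, so suppose that this case occurs. Then $r=v(w)$ and
$k=v(q)$ are positive. Proposition 1(i), applied to
$q^m/w^{m-1}=q_{m-1}^m/F^{m-1}$, gives
$$
s=(m-1)r-mk\geqslant 1;
$$
in particular, $r\geqslant 2$.

Let $\xi=w\,\partial/\partial w$, a derivation of $K$ over $L$. For
$g\in K^*$ we have
$$
\frac{\xi g}{g}\,\omega=\frac{dg}{g}\wedge
\frac{dy_2\wedge\dots\wedge dy_M}{q}.
$$
Including $q$ in a system of local parameters at a point of $Z$, we
see from Proposition 1(ii) that the right hand side has at most a
simple pole along $S'$. Since $\omega$ has a pole there,
$v(\xi g)\geqslant v(g)$. If $g\in L[w]$ has degree at most $n$,
then its constant term is $g_0=\prod_{j=1}^n(1-\xi/j)\,g$, and so
\begin{equation}\label{const}
v(g_0)\geqslant v(g).
\end{equation}

Take a hyperplane $\{\lambda=0\}\subset\PP'$. Its intersection with
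$U$ is cut out in $\PP\setminus S$ by an irreducible form
$G(x_0,\dots,x_M)$ of some degree $n$. Choose the hyperplane so
that $G$ is not proportional to $q_{m-1}$, and put $g=G/x_1^n$. If
$F'$ is the equation of $S'$, then $g^m/w^n=G^m/F^n$ and
$\lambda^m/F'$ have the same divisor on $U$. Their ratio and its
inverse are regular on $U$, so the ratio is constant by Proposition
1(i). Therefore
\begin{equation}\label{hyp}
m\,v(g)=nr-1>0.
\end{equation}

Substituting $z=(w-q_m(1,y_*))/q$ shows that $g\in L[w]$ has degree
at most $n$ and that
$$
q^ng_0=G\bigl(-q_m(1,y_*),\,q,\,qy_2,\dots,qy_M\bigr).
$$
This polynomial has degree at most $nm$, and it is non-zero because
$G$ does not vanish on $S$. Write $g_0=q^eN$, where
$e\in{\mathbb Z}$ and $N$ is a polynomial prime to $q$. Since
$\deg q=m-1$, we get
$$
0\leqslant\deg N\leqslant n-(m-1)e.
$$
By (\ref{centre}), $v(g_0)=ke$. Now (\ref{const}) and (\ref{hyp})
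give $e\geqslant 1$ and
$$
1\geqslant nr-mke=\bigl(n-(m-1)e\bigr)r+es.
$$
Hence $e=1$, $n=m-1$ and $N$ is a constant. Then $g-Nq\in wL[w]$,
so the form $G-Nq_{m-1}$ vanishes on $S$. Its degree is $m-1$, so
it is zero, contrary to the choice of the hyperplane. Q.E.D.

\begin{thebibliography}{9}

\bibitem{P18} Pukhlikov A.~V., Automorphisms of certain affine
complements in projective space. Sbornik: Mathematics {\bf 209}
(2018), No. 2, 276--289; arXiv:1704.00018.

\bibitem{CDP} Cheltsov I., Dubouloz A. and Park J., Super-rigid
affine Fano varieties. Compos. Math. {\bf 154} (2018), No. 11,
2462--2484.

\bibitem{BPS} Blanc J., Poloni P.-M. and Van Santen I., Complements
of hypersurfaces in projective spaces. J. \'Ec. polytech. Math.
{\bf 11} (2024); arXiv:2301.13040.

\bibitem{P25} Pukhlikov A.~V., Affine complements in the projective
space with trivial automorphism group. Proc. Steklov Inst. Math.
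{\bf 329} (2025), 207--216; numbering as in arXiv:2404.06215.

\bibitem{I} Iitaka S., On logarithmic Kodaira dimension of
algebraic varieties, in: Complex Analysis and Algebraic Geometry,
Iwanami Shoten, Tokyo, 1977, 175--189.

\bibitem{KM} Koll\'ar J. and Mori S., Birational Geometry of
Algebraic Varieties. Cambridge University Press, 1998.

\bibitem{ACM} Araujo C., Corti A. and Massarenti A., Birational
geometry of Calabi--Yau pairs and 3-dimensional Cremona
transformations. arXiv:2306.00207.

\bibitem{D} Ducat T., Quartic surfaces up to volume preserving
equivalence. arXiv:2212.02151.

\bibitem{MM} Matsumura H. and Monsky P., On the automorphisms of
hypersurfaces. J. Math. Kyoto Univ. {\bf 3} (1964), 347--361.

\end{thebibliography}

\end{document}
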